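# Genealogies at two linked loci in the spatial Λ-Fleming–Viot process: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etheridge and Véber found the limiting law of the first coalescence time at two linked loci, for two individuals sampled far apart on a large torus. Depending on the recombination rate, the loci either decorrelate at once or pass through an initial phase of complete correlation. We give a short, self-contained proof of both theorems. We apply Dynkin's formula to a product of two Green functions and bound the resulting covariance term with two explicit Lyapunov functions. One boundary case of the original statement is false as printed. We give a counterexample and an additional hypothesis under which that case holds.

## 1. Introduction

### 1.1. Background

Kingman's coalescent describes ancestry in a population without spatial structure. The spatial Λ-Fleming–Viot process [1] models a population living in a continuum, where local reproduction coexists with rare extinction and recolonization of large regions. Etheridge and Véber [9] added recombination to this model and asked how far apart two individuals must be for their genealogies at two linked loci to be uncorrelated.

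Their answer is given by Theorems 1.4 and 1.5 of [9]. The proof uses a local central limit theorem, several excursion decompositions, a Skorokhod embedding, a coupling and a recursion over the successive meetings of four lineages. The proof below needs none of these and imports no estimate from [1] or [9]. Its tools are Dynkin's formula, the mean value inequality for subharmonic functions and the continuity theorem for Laplace transforms.

### 1.2. The model

The population lives on the two-dimensional torus $\mathbb T(L)$ of side $L$. We fix:

- $\alpha\in(0,1)$, $R_s,R_B>0$ and $u_s,u_B\in(0,1)$;
- laws $\lambda_s,\lambda_B$ with bounded support in $\{1,2,\dots\}$, such that $\lambda_s(\{1\})<1$;
- an increasing sequence $\rho_L\ge\log L$ such that $\rho_LL^{-2\alpha}$ has a finite limit;
- a nonincreasing sequence $r_L\in(0,1]$.

Reproduction is driven by two independent Poisson processes of discs. *Small events* have radius $R_s$, and their times and centres have intensity $dt\otimes dx$. *Large events* have radius $R_BL^\alpha$ and intensity $(\rho_LL^{2\alpha})^{-1}dt\otimes dx$.

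At a small (resp. large) event, a number $j$ is drawn from $\lambda_s$ (resp. $\lambda_B$), and $j$ parents are taken from independent uniform points of the disc. Their offspring replace a fraction $u_s$ (resp. $u_B$) of the population in the disc. An offspring copies both loci from one uniformly chosen parent, with one exception. In a small event with $j\ge2$ it is, with probability $r_L$, a *recombinant*, and copies its two loci from a uniformly chosen ordered pair of distinct parents.

### 1.3. Genealogical relationships

Sample two individuals $(A,B)$ and $(a,b)$ at separation $x_L$, where $A,a$ are their genes at the first locus and $B,b$ those at the second. Throughout,
$$\frac{\log|x_L|}{\log L}\to\beta\in(\alpha,1].$$

Trace the four lineages backward in time. Each ancestor lying in the disc of an event is, independently with probability $u_s$ or $u_B$, an offspring of that event. If so, it chooses its parent or parents by the rule above, independently of the other ancestors. Each lineage it carries then jumps to the parent that supplied its locus.

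Distinct ancestors almost surely occupy distinct points, so the four positions form a Markov jump process. We write $\tau^L_{Aa}$ and $\tau^L_{Bb}$ for the coalescence times at the two loci.

### 1.4. Main results

Set
$$\sigma_L^2=\frac\pi2\big(u_BR_B^4+u_sR_s^4\rho_LL^{-2\alpha}\big),\qquad \sigma^2=\lim_{L\to\infty}\sigma_L^2,\qquad \varpi_L=\frac{1-\alpha}{2\pi\sigma^2}\,\rho_LL^{2(1-\alpha)}\log L .$$
The constant $\sigma^2$ is that of [9]. The next three statements are Proposition 1.2 and Theorems 1.4 and 1.5 there. All limits are as $L\to\infty$.

**Proposition 1.1.**

(a) For $t\in[\beta,1]$, $\ \mathbb P[\tau^L_{Aa}>\rho_LL^{2(t-\alpha)}]\to\dfrac{\beta-\alpha}{t-\alpha}$.

(b) For $t>0$, $\ \mathbb P[\tau^L_{Aa}>\varpi_Lt]\to\dfrac{\beta-\alpha}{1-\alpha}\,e^{-t}$.

**Theorem 1.2.** Suppose that
$$\limsup_{L\to\infty}\frac{\log\big(1+\log\rho_L/(r_L\rho_L)\big)}{2\log L}\le\beta-\alpha. \tag{1}$$

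(a) For $t\in[\beta,1]$, $\ \mathbb P[\tau^L_{Aa}\wedge\tau^L_{Bb}>\rho_LL^{2(t-\alpha)}]\to\dfrac{(\beta-\alpha)^2}{(t-\alpha)^2}$.

(b) For $t>0$, $\ \mathbb P[\tau^L_{Aa}\wedge\tau^L_{Bb}>\varpi_Lt]\to\dfrac{(\beta-\alpha)^2}{(1-\alpha)^2}\,e^{-2t}$.

In the boundary case where $\beta=1$ and equality holds in (1), we assume for (b) that
$$r_L\rho_LL^{2(1-\alpha)}/(\log L)^4\to\infty. \tag{2}$$
In every other case, (2) follows from (1).

**Theorem 1.3.** Suppose that, for some $\gamma\in(\beta,1)$,
$$\frac{\log\big(1+\log\rho_L/(r_L\rho_L)\big)}{2\log L}\to\gamma-\alpha. \tag{3}$$

(a) For $t\in[\beta,\gamma]$, $\ \mathbb P[\tau^L_{Aa}\wedge\tau^L_{Bb}>\rho_LL^{2(t-\alpha)}]\to\dfrac{\beta-\alpha}{t-\alpha}$.

(b) For $t\in(\gamma,1]$, $\ \mathbb P[\tau^L_{Aa}\wedge\tau^L_{Bb}>\rho_LL^{2(t-\alpha)}]\to\dfrac{(\beta-\alpha)(\gamma-\alpha)}{(t-\alpha)^2}$.

(c) For $t>0$, $\ \mathbb P[\tau^L_{Aa}\wedge\tau^L_{Bb}>\varpi_Lt]\to\dfrac{(\beta-\alpha)(\gamma-\alpha)}{(1-\alpha)^2}\,e^{-2t}$.

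**Remark 1.4 (The boundary case).** Condition (2) is absent from [9, Theorem 1.4], but without some such condition part (b) is false. Take
$$\beta=1,\qquad \rho_L=L^{2\alpha}/\alpha,\qquad r_L=L^{-2}(1+\log L)^{-2}.$$
Then (1) holds. However, $r_L\varpi_L\to0$, so with probability tending to one there is no recombination before time $\varpi_Lt$. By Proposition 1.1, the limit in (b) is then $e^{-t}$ rather than $e^{-2t}$.

The discussion after Theorem 1.5 in [9] does note that this regime depends on finer information. The proof there goes through [9, Proposition 4.4], which requires $1+\log\rho_L/(r_L\rho_L)\le L^{2(1-\alpha)}/(\log L)^6$. This implies (2), so we cover every case reached by that argument. We do not identify the exact power of $\log L$ at which (b) begins to fail.

Section 2 discusses earlier work and the idea of the proof. Section 3 treats one locus. Section 4 bounds the time that lineages spend together, deduces that the loci decorrelate, and proves the two theorems.

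## 2. Motivation and earlier work

Correlations between loci are a possible signature of large demographic events, which is the motivation given in [9]. At a single locus, limits like Proposition 1.1 go back to Erdős and Taylor [8]. They were developed for coalescing walks in [4, 6], for the stepping stone model in [5, 12], and for the present model in [1]. A martingale problem approach to the Kingman limit, building on the estimates of [4], appears in [2]. The asymptotic independence of pairwise collision local times, for independent planar walks, is proved in [10].

Several of our tools are classical. Laplace transforms of hitting times are used in [4, 5], and the Green function of the torus in [7]. The approximate harmonicity of $\log|x|$ is applied to ancestral lineages in [3]. For Lyapunov functions in general, see [11]. From [9] we take the rescaling, the insight that the time lineages spend close together should be negligible, and the treatment of the correlated phase.

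What replaces the rest of [9] is the following argument. Let $X$ and $Y$ be the separations at the two loci, and let $H(x)\approx\log(1+|x|)$ be a smoothed Green function. Dynkin's formula for $H(X)$ gives the one-locus law. The same formula for $H(X)H(Y)$ gives the two-locus law, up to one covariance term. That term vanishes unless two lineages are close, which is rare, and it is small unless $X$ and $Y$ are *both* small. Since $(X,Y)$ moves in four dimensions, it is unlikely to come near the origin.

## 3. Genealogies at one locus

From now on we divide distances by $L^\alpha$ and times by $\rho_L$, and usually drop the index $L$. The torus becomes $\mathbb T=\mathbb T(N)$ with $N=L^{1-\alpha}$. The events have radii $R=R_B$ and $R'=R_sL^{-\alpha}$.

Let $\xi=(\xi_A,\xi_a,\xi_B,\xi_b)$ be the process of positions, with generator $\mathcal G$. Put $X=\xi_A-\xi_a$ and $Y=\xi_B-\xi_b$. Let $\tau_A,\tau_B$ be the times at which $X,Y$ are absorbed at $0$, and let $\tau=\tau_A\wedge\tau_B$. Unless stated otherwise, $\xi$ starts from our sample, so that $X_0=Y_0$ and $|X_0|=L^{\beta-\alpha+o(1)}$.

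We take $L$ large and consider only times $T\le C_0N^2\log L$, with $C_0$ fixed but arbitrary. Positive constants $c,C$ may depend on $C_0$, but not on $L$ or on the configuration. Let $\mathbf e_T=T\mathbf e_1$, where $\mathbf e_1$ is a standard exponential variable independent of $\xi$. For bounded $f$, Dynkin's formula reads
$$\mathbb Ef(\xi_{\mathbf e_T})-f(\xi_0)=\mathbb E\int_0^{\mathbf e_T}\mathcal Gf(\xi_s)\,ds=T\,\mathbb E\,\mathcal Gf(\xi_{\mathbf e_T}).$$

For $q\in\{R,R'\}$, let $\nu_q$ be $n_q$ times the law of the sum of two independent uniform points of $B(0,q)$, where $n_R=\pi R_B^2u_B$ and $n_{R'}=\pi R_s^2u_s\rho$. These measures are rotation invariant, and
$$\sum_q\int|z|^2\nu_q(dz)=\sum_qn_qq^2=2\sigma_L^2 .$$
The following properties are read off from Section 1.3.

**(P1)** Events of radius $q$ make each lineage jump with intensity $\nu_q$, wherever the others are. They can move two lineages at once only if these are within distance $2q$. Since $\nu_q$ is centred, Taylor's formula gives $|\mathcal Gf|\le C\sup|\nabla^2f|$ for smooth functions $f$ of $(X,Y)$. The supremum is over points within $8R$ of the current one.

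**(P2)** The difference of any two lineages is a Markov process. Write its generator as $\mathcal L=\mathcal L_R+\mathcal L_{R'}$, according to the radius of the event. At $x\ne0$, the jump intensity of $\mathcal L_q$ has mass at most $2n_q$, and equals $2\nu_q$ if $|x|>2q$. It always dominates $c\nu_q$, because $u_s,u_B<1$ allows one lineage to move alone. In particular, if $0<|x|\le N/4$, then $\mathcal L_q$ increases $|x|$ by an amount in $[q,2q]$ at rate at least $c_1n_q$, for a constant $c_1>0$. If $0<|x|\le3R/2$, the difference jumps to $0$ at rate at least $c$.

**(P3)** Two lineages at the same locus never separate once they have met. Two lineages at different loci, carried by one ancestor, separate only by recombination. This happens at rate $\pi R_s^2u_s(1-\lambda_s(\{1\}))\,r\rho$, and sends them to two independent uniform points of a disc of radius $R'$.

Let $h_1$ be the Green function of the unit torus, so that $\Delta h_1=2\pi(\delta_0-1)$. It is smooth away from $0$, and $h_1(x)-\log|x|$ is smooth near $0$. (To construct it, cut off $\log|x|$ smoothly and correct the Laplacian by a Fourier series.) Normalize $h_1$ so that $g=h_1-\log|\cdot|$ vanishes at $0$. Then $g$ is Lipschitz on the unit torus. On $\mathbb T$, set
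$$h(x)=\log N+h_1(x/N)=\log|x|+g(x/N),\qquad\text{so that}\qquad \Delta h=-2\pi/N^2\ \text{ off }0. \tag{4}$$

Suppose that $|x|>2q$ and $\Delta f\ge-\kappa$ near the closed ball $B(x,2q)$. Then $z\mapsto f(x+z)+\kappa|z|^2/4$ is subharmonic, so rotation invariance gives
$$\mathcal L_qf(x)\ge-\tfrac12\kappa\,n_qq^2,\qquad\text{with equality if }\Delta f=-\kappa. \tag{5}$$

Let $H$ be $h$ multiplied by a fixed smooth function that vanishes near $0$ and equals $1$ outside $B(0,R/2)$. Then
$$H(0)=0,\qquad H(x)=\log(1+|x|)+O(1),\qquad|\nabla H(x)|\le\frac C{1+|x|},\qquad|\nabla^2H|\le C.$$
Put $\mu=2\pi\sigma_L^2/N^2$, so that $\varpi_L/\rho\sim(\log N)/\mu$. By (5) and (P1), for the processes $X$ and $Y$,
$$\mathcal LH(x)=-\mu\mathbf 1_{\{x\ne0\}}+O\big(\mathbf 1_{\{0<|x|\le5R/2\}}\big). \tag{6}$$
Finally, write $\omega(x)=\mathbf 1_{\{x\ne0\}}/(1+|x|)$.

**Lemma 3.1.** From any initial configuration,
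$$\mathbb E\int_0^\infty\mathbf 1_{\{0<|X_s|\le5R/2\}}\,ds\le C,\qquad T\,\mathbb E\,\omega(X_{\mathbf e_T})^2=\mathbb E\int_0^{\mathbf e_T}\omega(X_s)^2\,ds\le C(\log L)^2 .$$
The same bounds hold for $Y$.

*Proof.* The process $X$ jumps to $0$ at most once. By (P2), the expected time it spends in $\{0<|x|\le3R/2\}$ is therefore at most $C$.

Fix a smooth $\phi$ with values in $[0,1]$, equal to $1$ on $B(0,R)$ and to $0$ outside $B(0,3R/2)$. From $3R/2<|x|\le5R/2$, large events take $X$ into $B(0,R)$ at rate at least $c$. Hence
$$\mathcal L\phi\ge c\,\mathbf 1_{\{3R/2<|x|\le5R/2\}}-C\,\mathbf 1_{\{0<|x|\le3R/2\}},$$
and Dynkin's formula gives the first bound.

Next, write $\mathcal L(H^2)=2H\mathcal LH+Q$, where $Q\ge0$ is the integral of the squared jump of $H$ against the jump intensity. We have $|H|\le C\log L$ and $\mu T\le C\log L$. So Dynkin's formula, (6) and the first bound give
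$$\mathbb E\int_0^{\mathbf e_T}Q(X_s)\,ds\le C(\log L)^2.$$
Let $5R/2<|x|\le c_0N$, with $c_0$ a small constant. By (P2) and (4), at rate at least $c$ a large event raises $H$ by at least $\log(1+R/|x|)-CR/N\ge c/|x|$. Therefore, on all of $\mathbb T$,
$$\omega^2\le CQ+\mathbf 1_{\{0<|x|\le5R/2\}}+C/N^2 .$$
Integrating along the path gives the second bound. ∎

For $t\in[\beta,1]$ and $\theta\in[0,\infty)$, say that a sequence $T=T_L$ has **type $(t,\theta)$** if
$$T=L^{2(t-\alpha)+o(1)}\qquad\text{and}\qquad\mu T/\log N\to\theta .$$
Since $\theta>0$ forces $t=1$, we then have $\mu T/\log L\to\theta(t-\alpha)$.

**Lemma 3.2.** If $T$ has type $(t,\theta)$, then
$$\frac{H(X_{\mathbf e_T})}{\log L}-(t-\alpha)\mathbf 1_{\{\tau_A>\mathbf e_T\}}$$
is bounded and tends to $0$ in probability. The same holds for $Y$ and $\tau_B$.

*Proof.* The expression vanishes if $X_{\mathbf e_T}=0$. Fix $\eta>0$. By (P1), $\mathbb E|X_{\mathbf e_T}|^2\le C(|X_0|^2+T)$, so $\mathbb P[|X_{\mathbf e_T}|>L^{t-\alpha+\eta}]\to0$. By Lemma 3.1 and Markov's inequality, $\mathbb P[0<|X_{\mathbf e_T}|<L^{t-\alpha-\eta}]\to0$. ∎

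The next lemma passes from exponential times to fixed times.

**Lemma 3.3.** Let $S=S_L$ be nonnegative random variables independent of $\mathbf e_1$.

(a) If $\mathbb P[S>\mathbf e_T]\to p$ for every $T$ of type $(t,0)$, then $\mathbb P[S>L^{2(t-\alpha)}]\to p$.

(b) Let $m>0$. If $\mathbb P[S>\mathbf e_T]\to p/(1+m\theta)$ for every $\theta>0$ and every $T$ of type $(1,\theta)$, then $\mathbb P[S>t\varpi_L/\rho]\to pe^{-mt}$ for all $t>0$.

*Proof.* (a) Put $T=L^{2(t-\alpha)}$ and $v=\sqrt{\log L}$. Both $Tv$ and $T/v$ have type $(t,0)$, and
$$\mathbb P[S>\mathbf e_{Tv}]-1/v\le\mathbb P[S>T]\le\mathbb P[S>\mathbf e_{T/v}]+e^{-v}.$$

(b) Take $T=\theta\varpi_L/\rho$. The hypothesis says that $\mathbb Ee^{-S/T}\to1-p/(1+m\theta)$. This limit is the Laplace transform at $1/\theta$ of the law $(1-p)\delta_0+p\,\mathrm{Exp}(m)$. Hence $\rho S/\varpi_L$ converges to that law. ∎

*Proof of Proposition 1.1.* Dynkin's formula, (6) and Lemma 3.1 give
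$$\mathbb EH(X_{\mathbf e_T})+\mu T\,\mathbb P[\tau_A>\mathbf e_T]=H(X_0)+O(1).$$
Divide by $\log L$ and use Lemma 3.2. For $T$ of type $(t,\theta)$, this yields
$$\mathbb P[\tau_A>\mathbf e_T]\to\frac{\beta-\alpha}{(t-\alpha)(1+\theta)}. \tag{7}$$
Lemma 3.3 completes the proof. ∎

## 4. Genealogies at two loci

Put $K=1+1/(r\rho)$. The recombination rate enters the decorrelation argument only through the following proposition.

### 4.1. Time spent together

**Proposition 4.1.** Let $D$ be the difference between a lineage at the first locus and a lineage at the second. From any initial configuration,
$$\mathbb E\int_0^{\mathbf e_T}\mathbf 1_{\{|D_s|\le2R\}}\,ds\le CK(\log L)^2 .$$

We build a Lyapunov function from two pieces, one for each size of event. Each piece is a high power of $|x|$ at short range, so that outward jumps outweigh coalescence. At long range it is logarithmic, so that it stays small.

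*Proof.* Fix an integer $k\ge3$ with $4(2/3)^k\le c_1/4$. Let $F(v)=e^{kv}$ for $v\le\log5$, and continue $F$ affinely so that it is $C^1$. Then $F$ is convex, increasing and Lipschitz. For $q\in\{R,R'\}$, set
$$\psi_q=F(h-\log q),\qquad\psi_q(0)=0 .$$
By (4), $0\le\psi_q\le C\log L$, and
$$\tfrac12(|x|/q)^k\le\psi_q(x)\le2(|x|/q)^k\qquad\text{for }|x|\le4q. \tag{8}$$
Off the origin, $\psi_q$ is locally $C^{1,1}$, with $\Delta\psi_q=F'\Delta h+F''|\nabla h|^2\ge-C/N^2$ almost everywhere.

Let $\psi$ be either of the two functions, and let $q$ be either radius. We have three bounds.

(i) If $|x|>2q$, then $\mathcal L_q\psi(x)\ge-C/N^2$, by (5).

(ii) If $0<|x|\le2q$, then $\mathcal L_q\psi(x)\ge-2n_q\psi(x)$, by (P2).

(iii) If $0<|x|\le2q$, put $y=|x|/q$, so that $y\le\frac23(1+y)$. By (P2), (8) and the choice of $k$,
$$\mathcal L_q\psi_q(x)\ge n_q\Big(\frac{c_1}2(1+y)^k-4y^k\Big)\ge\frac{c_1n_q}4 .$$

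Now let $0<|x|\le2R$. Large events contribute at least $c$ to $\mathcal L\psi_R(x)$, by (iii). Small events contribute at least $-C/N^2-C\rho L^{-k\alpha}$, by (i), (ii) and (8), and this tends to $0$ because $k\ge3$. Thus $\mathcal L\psi_R(x)\ge c$. The same three bounds give $\mathcal L\psi_{R'}(x)\ge-C\log L$.

At the origin, (P3) and (8) give $\mathcal L\psi_R(0)\ge0$ and $\mathcal L\psi_{R'}(0)\ge c\,r\rho$. For $|x|>2R$, bound (i) applies to both radii.

Therefore, for a large enough constant $C_1$, the function $V=\psi_{R'}+C_1(\log L)\psi_R$ satisfies
$$0\le V\le C(\log L)^2,\qquad\mathcal LV\ge\frac cK\,\mathbf 1_{\{|x|\le2R\}}-\frac{C\log L}{N^2}.$$
Since $T\le C_0N^2\log L$, Dynkin's formula gives the result. ∎

Let $I_s$ be the indicator of the event that $s<\tau$ and some two of the four lineages are within distance $2R$ at time $s$. By Proposition 4.1 and Lemma 3.1, from any initial configuration,
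$$\mathbb E\int_0^{\mathbf e_T}I_s\,ds\le CK(\log L)^2. \tag{9}$$

### 4.2. Decorrelation of the two loci

The product rule for the generator is
$$\mathcal G\big(H(X)H(Y)\big)=H(Y)\,\mathcal LH(X)+H(X)\,\mathcal LH(Y)+\Gamma, \tag{10}$$
where $\Gamma$ is the integral, against the jump intensity of $\xi$, of the product of the jumps of $H(X)$ and $H(Y)$. Write $\Gamma_s=\Gamma(\xi_s)$.

An event changes both $X$ and $Y$ only if it covers a lineage from each locus. The jump of $H(X)$ is at most $C\omega(X)$ times the length of the jump of $X$, and likewise for $Y$. By (P1) and the Cauchy–Schwarz inequality,
$$|\Gamma_s|\le C\,I_s\,\omega(X_s)\,\omega(Y_s). \tag{11}$$

**Proposition 4.2.** Let $\sqrt K\log L\le\ell\le N/4$. From any initial configuration,
$$\frac1{(\log L)^2}\,\mathbb E\int_0^{\mathbf e_T}|\Gamma_s|\,ds\le C\varepsilon,\qquad\text{where}\quad\varepsilon=\ell\,\omega(X_0)+\frac{\ell\log L}N+\frac{\sqrt K\log L}\ell .$$

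*Proof.* We may assume that $X_0\ne0$, since otherwise $\Gamma_s=0$ for all $s$. Regard $W=(X,Y)$ as a process on the four-dimensional torus, and let $\zeta$ be the first time that $|W|\le\ell$. We first show that
$$\mathbb P[\zeta<\tau\wedge\mathbf e_T]\le C\varepsilon. \tag{12}$$

On $\mathbb R^4$, the function $f_0(w)=(\ell^2+|w|^2)^{-1/2}$ satisfies
$$\Delta f_0=3|w|^2f_0^5-4f_0^3\le-f_0^3,\qquad|\nabla^jf_0|\le Cf_0^{j+1}\quad(j\le3).$$
Put $f(w)=\chi(w/N)f_0(w)$, where $\chi$ is a fixed smooth function with values in $[0,1]$, equal to $1$ for $|w|\le1/4$ and to $0$ for $|w|\ge1/3$. For $s<\tau$ there are three cases.

- If $I_s=1$, then $\mathcal Gf\le C\ell^{-3}$, by (P1).
- If $|W_s|>N/5$, then $\mathcal Gf\le CN^{-3}$, again by (P1).
- Otherwise no event can move two lineages, so $W$ makes centred, bounded jumps with covariance $2\sigma_L^2\,\mathrm{Id}$ per unit time. Taylor's formula gives $\mathcal Gf\le\sigma_L^2\Delta f_0+Cf_0^4$. This is negative, because $f_0\le1/\ell\to0$.

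Apply Dynkin's formula at time $\zeta\wedge\tau\wedge\mathbf e_T$. Since $f\ge0$ and $f(W_\zeta)\ge1/(2\ell)$, the bound (9) gives
$$\frac1{2\ell}\,\mathbb P[\zeta<\tau\wedge\mathbf e_T]\le C\omega(X_0)+\frac{CK(\log L)^2}{\ell^3}+\frac{CT}{N^3}.$$
As $\sqrt K\log L\le\ell$, this proves (12).

We now split the integral at $\zeta$. Before $\zeta$, one of $|X_s|,|Y_s|$ exceeds $\ell/2$, so (11) gives
$$|\Gamma_s|\le C\ell^{-1}I_s\big(\omega(X_s)+\omega(Y_s)\big).$$
By the Cauchy–Schwarz inequality, (9) and Lemma 3.1, this part has expectation at most $C\ell^{-1}\sqrt K(\log L)^2$.

The part after $\zeta$ vanishes unless $\zeta<\tau\wedge\mathbf e_T$. On that event we use $|\Gamma_s|\le C(\omega(X_s)^2+\omega(Y_s)^2)$. By the strong Markov property, the lack of memory of $\mathbf e_T$ and Lemma 3.1, this part has expectation at most $C(\log L)^2\,\mathbb P[\zeta<\tau\wedge\mathbf e_T]$. Now apply (12). ∎

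### 4.3. Proof of the main results

We prove both theorems together, setting $\gamma=\beta$ in the case of Theorem 1.2. Since $1\le\log\rho\le C\log L$, in both cases $K\le L^{2(\gamma-\alpha)+o(1)}$. Under (3) we also have $r\rho=L^{-2(\gamma-\alpha)+o(1)}$.

**Step 1: the product identity.** Let $T$ have type $(t,\theta)$. Dynkin's formula, (10), (6) and Lemma 3.1 give
$$\mathbb E\Big[H(X_{\mathbf e_T})H(Y_{\mathbf e_T})+\mu T\big(H(X_{\mathbf e_T})+H(Y_{\mathbf e_T})\big)\mathbf 1_{\{\tau>\mathbf e_T\}}\Big]=H(X_0)^2+\mathbb E\int_0^{\mathbf e_T}\Gamma_s\,ds+O(\log L).$$
Divide by $(\log L)^2$ and apply Lemma 3.2 to obtain
$$(t-\alpha)^2(1+2\theta)\,\mathbb P[\tau>\mathbf e_T]=(\beta-\alpha)^2+J(T)+o(1), \tag{13}$$
where
$$J(T)=\frac1{(\log L)^2}\int_0^\infty e^{-s/T}\,\mathbb E\Gamma_s\,ds .$$

**Step 2: up to the threshold.** We claim that, for $T$ of type $(t,0)$ with $t\in[\beta,\gamma]$,
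$$\mathbb P[\tau>\mathbf e_T]\to\frac{\beta-\alpha}{t-\alpha}. \tag{14}$$
If $t=\beta$, this follows from (7) and a union bound.

If $t>\beta$, we are in the setting of Theorem 1.3. Take $t'\in(\beta,t)$ and $T'=L^{2(t'-\alpha)}$, so that $r\rho T'\to0$. We have $X=Y$ until the first recombination. Hence, by (P3) and (7),
$$\mathbb P[\tau_B\le\mathbf e_T<\tau_A]\le Cr\rho T'+\mathbb P[\mathbf e_{T'}<\tau_B\le\mathbf e_T]\to\frac{\beta-\alpha}{t'-\alpha}-\frac{\beta-\alpha}{t-\alpha}.$$
Letting $t'\uparrow t$ shows that the left-hand side tends to $0$. So (14) follows from (7).

**Step 3: beyond the threshold.** Let $T$ have type $(t,\theta)$ with $t>\gamma$ or $\theta>0$. If $\gamma=1$, this occurs only in Theorem 1.2(b), and (2) then says that $K(\log L)^4=o(N^2)$. Choose $\ell$ such that
$$\ell=L^{\gamma-\alpha+o(1)},\qquad\sqrt K\log L=o(\ell),\qquad\ell\log L=o(N).$$
For $\gamma<1$, take $\ell=(\sqrt K+L^{\gamma-\alpha})(\log L)^2$. For $\gamma=1$, take $\ell^2=N\sqrt K+N^2/(\log L)^3$.

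Put $T_0=\ell^2(\log L)^3$. Then $T_0$ has type $(\gamma,0)$, and $T_0\le T$ for large $L$. By Lemma 3.1,
$$\ell\,\mathbb E\,\omega(X_{\mathbf e_{T_0}})\le\frac{C\ell\log L}{\sqrt{T_0}}\to0. \tag{15}$$
Let $\mathbf e'_T$ be a copy of $\mathbf e_T$ independent of everything else. For every $s$,
$$0\le e^{-s/T}-e^{-s/T_0}\le\mathbb P[\mathbf e_{T_0}\le s<\mathbf e_{T_0}+\mathbf e'_T].$$
The Markov property at $\mathbf e_{T_0}$, Proposition 4.2 and (15) therefore give
$$|J(T)-J(T_0)|\le\frac1{(\log L)^2}\,\mathbb E\int_{\mathbf e_{T_0}}^{\mathbf e_{T_0}+\mathbf e'_T}|\Gamma_s|\,ds\to0 .$$
Thus the right-hand side of (13) is asymptotically the same for $T$ as for $T_0$. For $T_0$, the left-hand side tends to $(\beta-\alpha)(\gamma-\alpha)$ by (14). We conclude that
$$\mathbb P[\tau>\mathbf e_T]\to\frac{(\beta-\alpha)(\gamma-\alpha)}{(t-\alpha)^2(1+2\theta)}. \tag{16}$$

Finally, apply Lemma 3.3(a) to (14) and to (16) with $\theta=0$. This gives Theorem 1.2(a) and Theorem 1.3(a) and (b). Lemma 3.3(b) with $m=2$, applied to (16), gives Theorem 1.2(b) and Theorem 1.3(c). ∎
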